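# A short proof of well-posedness for second-order BSDEs with monotone generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popier and Zhou proved existence and uniqueness for second-order BSDEs whose generator is continuous, monotone and of polynomial growth in $y$. We give a short proof. A weak compactness argument makes the value function, minus a drift, an ordinary supermartingale under one equivalent measure. The classical theorems of Doob and Doob–Meyer then replace the nonlinear down-crossing inequality and the theory of reflected BSDEs. The robust liquidation problem is solved as a corollary.

## 1. Introduction

**Known results.** Soner, Touzi and Zhang [STZ] proved well-posedness of second-order BSDEs (2BSDEs) for Lipschitz generators and regular data. Possamaï, Tan and Zhou [PTZ] removed the regularity. Possamaï [Po] treated uniformly continuous monotone generators of linear growth. The main theorem of Popier and Zhou [PZ, Propositions 1 and 2] allows continuous monotone generators of polynomial growth. O, Kim and Pak [OKP] treat an extended monotonicity condition; we know that paper only through the account in [PRS2]. The most recent general treatment, for Lipschitz generators and with jumps, is by Possamaï, Rodrigues and Saplaouras [PRS1, PRS2].

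The proofs in [PTZ, PZ, PRS1, PRS2] follow one programme:

1. Construct a measurable value function.
2. Regularise its paths by a crossing inequality for nonlinear supermartingales.
3. Show that the regularisation is again a nonlinear supermartingale.
4. Decompose it by means of reflected BSDEs.
5. Prove minimality and uniqueness.

Stage 2 is delicate: [PRS1] identifies and repairs a flaw in the argument of [PTZ]. In the monotone case, [PZ] obtain stage 2 only for bounded data, so they also need truncation and stability of 2BSDEs. For stage 4 they first develop monotone reflected BSDEs in a general filtration.

**What is new.** The theorem is that of [PZ]; our contribution is the proof. Stages 2–4 are replaced by Lemma 1, which is used twice: once to obtain a càdlàg semimartingale, and once to show that the process $K$ is nondecreasing. We need no nonlinear crossing inequality, nonlinear optional sampling, reflected or penalised equation, approximation of 2BSDEs, or enlarged space. The only BSDE result we import is Picard iteration for bounded Lipschitz data.

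**Borrowed ideas.** Lemma 1 is a continuous-time analogue of an observation of Riedel [Ri] on multiple priors. The compactness behind it goes back to Beneš [Be]. Estimating supersolutions through a linear supermartingale inequality is an idea of [BPTZ]. Linearisation is classical [EPQ]. Stage 1 follows [NvH, PTZ], and stage 5 follows [STZ, PZ].

## 2. Setting and statement

Let $\Omega$ be the space of continuous paths $[0,T]\to\mathbb R^d$ starting at $0$. Let $X$ be the canonical process and $(\mathcal F_t)$ its filtration, with $\mathcal F_s=\mathcal F_T$ for $s>T$. By continuity, $\mathcal F_t=\mathcal F_{t-}$ for $t>0$. When working under one law we add its null sets, and martingales refer to $(\mathcal F_{t+})$. Brackets start at $0$, and $Y^*=\sup_t|Y_t|$.

Let $\mathcal S_t$ be the set of laws $P$ under which, on $[t,T]$,
$$dX=b^P ds+dX^P,\qquad d\langle X\rangle=a\,ds,$$
with $X^P$ a local martingale. The density $a$ is defined pathwise. Fix a Borel root $\sigma$ with $\sigma\sigma^\top=a$, and write $|z|_a=|\sigma^\top z|$.

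We are given sets $\mathcal P(t,\omega)\subset\mathcal S_t$, and put $\mathcal P=\mathcal P(0,\omega)$. Of [PZ, Assumption 1] we need only the following.

* **(P1)** $\mathcal P(t,\omega)$ depends only on $\omega_{\cdot\wedge t}$, its elements are carried by the paths equal to $\omega$ on $[0,t]$, and its graph is analytic.
* **(P2)** If $P\in\mathcal P$, its conditional laws $P_\omega$ given $\mathcal F_t$ lie in $\mathcal P(t,\omega)$ for $P$-a.e. $\omega$.
* **(P3)** If $P\in\mathcal P$ and $\nu$ is an $\mathcal F_t$-measurable kernel with $\nu_\omega\in\mathcal P(t,\omega)$ for $P$-a.e. $\omega$, then $\int\nu_\omega\,P(d\omega)\in\mathcal P$.

We state (P3) with "a.e.", as it is used in [PZ, §2.4.1]. Put
$$\mathcal P_t(P)=\{P'\in\mathcal P:\ P'=P\text{ on }\mathcal F_{t+}\}.$$
Let $\mathcal G_t$ be generated by the $\mathcal P$-polar sets and $\bigcap_{s>t}\bigcap_{P\in\mathcal P}\overline{\mathcal F_s}^{P}$, where the bar denotes completion under $P|_{\mathcal F_s}$. Each set of $\mathcal G_t$ is $(P+P')$-a.e. equal to a set of $\mathcal F_{t+}$. Hence $P'=P$ on $\mathcal G_t$ whenever $P'\in\mathcal P_t(P)$.

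The data are Borel functions $\xi$ and $F$. Under a law $P$, write
$$f_s(y,z)=F(s,X_{\cdot\wedge s},y,\sigma_s^\top z,a_s,b^P_s),\qquad f^0_s=f_s(0,0).$$
Fix $q>1$, $\varrho>1$ and $\bar p>\varrho/(\varrho-1)$, and set
$$m=\bar pq,\qquad p=\frac{\varrho\bar p}{\varrho+\bar p}>1,\qquad\text{so that}\quad \frac1p=\frac1\varrho+\frac qm .$$

* **(H)** $F$ is continuous in $y$, $F-L_1y$ is nonincreasing in $y$, and $F$ is $L$-Lipschitz in its fourth argument, with $L>0$. Moreover $|f_s(y,0)-f^0_s|\le\Psi_s(1+|y|^q)$, where $\Psi_s$ is a Borel function of $(s,X_{\cdot\wedge s},a_s,b_s^P)$. (In [PZ], $\Psi$ may not depend on $b^P$.)
* **(C1)** For all $(t,\omega)$, $\ \sup_{P\in\mathcal P(t,\omega)}E^P\big[|\xi|^m+\int_t^T(|f^0|^m+\Psi^\varrho)ds\big]<\infty$.
* **(C2)** For some $\kappa\in(1,m]$, $\ \sup_{P\in\mathcal P}E^P[(R^P)^m]<\infty$, where, under $P$,
$$R^P=\operatorname*{ess\,sup}_{t\le T,\ P'\in\mathcal P_t(P)}E^{P'}\Big[|\xi|^\kappa+\int_0^T|f^0|^\kappa ds\,\Big|\,\mathcal F_{t+}\Big]^{1/\kappa}.$$

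The 2BSDE is
$$Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)ds-\int_t^TZ_s\cdot dX^P_s-\int_t^TdM^P_s+\int_t^TdK^P_s,\tag{1}$$
required $P$-a.s. for every $P\in\mathcal P$. Here $Y$ is càdlàg and $(\mathcal G_t)$-adapted, and $Z$ is $(\mathcal G_t)$-predictable. Under $P$, the process $M^P$ is a martingale orthogonal to $X^P$, and $K^P$ is predictable and nondecreasing. Both are càdlàg and start at $0$.

Let $(y^P,z^P)$ solve (1) under the single law $P$ with $K^P=0$ (Lemma 4). Write $y^P(r,\zeta)$ for the solution with terminal value $\zeta$ at time $r$. Given $Y$, $(y,z)$ and $t$, put
$$\lambda=\frac{f(Y,z)-f(y,z)}{Y-y}\mathbf 1_{Y\ne y}\le L_1,\qquad \Lambda_s=\exp\int_t^s\lambda_u\,du\quad(e^{-\infty}=0).\tag{2}$$
A *solution* satisfies (1) and the minimality condition
$$\operatorname*{ess\,inf}_{P'\in\mathcal P_t(P)}E^{P'}\Big[\int_t^T\Lambda_s\,dK^{P'}_s\,\Big|\,\mathcal F_{t+}\Big]=0\quad P\text{-a.s., for all }t\le T,\ P\in\mathcal P,\tag{3}$$
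where $\Lambda$ is formed from $Y$ and $(y^{P'},z^{P'})$. For $\beta>1$ let
$$\mathcal N_\beta=\sup_{P\in\mathcal P}E^P\Big[(Y^*)^m+\Big(\int_0^T|Z|_a^2ds\Big)^{\beta/2}+[M^P]_T^{\beta/2}+(K^P_T)^\beta\Big].$$

**Theorem.** *Assume (P1)–(P3), (H), (C1) and (C2). The 2BSDE has a solution with*
$$\mathcal N_p\le C\sup_{P\in\mathcal P}E^P\Big[1+(R^P)^m+\int_0^T\Psi^\varrho ds\Big],\tag{4}$$
*where $C$ depends only on $\bar p,q,\varrho,\kappa,T,L_1,L$. It is the only solution with $\mathcal N_\beta<\infty$ for some $\beta>1$. For $t\le r\le T$ and $P\in\mathcal P$,*
$$Y_t=\operatorname*{ess\,sup}_{P'\in\mathcal P_t(P)}y_t^{P'}(r,Y_r)\qquad P\text{-a.s.}\tag{5}$$

This covers all the exponents of [PZ], including the endpoint $p$. The right side of (4) corrects the one printed there; the appendix shows that each change is necessary.

### Classical tools

Besides Itô calculus, Girsanov's theorem, the Doob–Meyer decomposition and the Doob and Burkholder–Davis–Gundy (BDG) inequalities, we use the following.

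* **(T1)** [DM, VI.2] Let $\mathbb T\ni T$ be countable and dense in $(0,T]$, and let $(S_t,\mathcal F_t)_{t\in\mathbb T}$ be a supermartingale with integrable $S^*$. Then $S$ a.s. has one-sided limits everywhere. With $S_{T+}=S_T$, the process $(S_{t+})$ is a càdlàg supermartingale, and $E[S_{t+}|\mathcal F_t]\le S_t$ on $\mathbb T$.
* **(T2)** (Garsia–Neveu [DM, VI.99]) Let $A$ be predictable, càdlàg and nondecreasing, with $A_0=0$. If $E[A_T-A_\tau|\mathcal F_{\tau+}]\le E[G|\mathcal F_{\tau+}]$ for all stopping times $\tau$, then $\|A_T\|_\beta\le\beta\|G\|_\beta$ for $\beta\ge1$.
* **(T3)** [NN, Theorem 2.6, Lemma 3.1] The set $\mathcal S_t$ is Borel, and $b^P_s(\omega)$ has a version that is Borel in $(P,s,\omega)$. If $\zeta^P(\omega)$ is Borel in $(P,\omega)$, then so are $E^P[\zeta^P]$ and a version of $E^P[\zeta^P|\mathcal F_{s+}]$.
* **(T4)** [BS, Propositions 7.47, 7.50] The supremum of a Borel function over the sections of an analytic set is universally measurable. For $\varepsilon>0$ there is a universally measurable selector of the nonempty sections that is $\varepsilon$-optimal where the supremum is finite, and has value at least $1/\varepsilon$ elsewhere.
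* **(T5)** [Ka] The bracket of two càdlàg semimartingales is given by a non-anticipating pathwise formula that does not depend on the law.

### Reduction to $L_1=0$

Multiply $Y,Z,dM,dK$ by $e^{L_1s}$, and replace $f$ by $e^{L_1s}f_s(e^{-L_1s}y,e^{-L_1s}z)-L_1y$. The assumptions persist, with $C(1+\Psi)$ in place of $\Psi$. The integral in (3) is multiplied by $e^{L_1t}$. So from now on **$f$ is nonincreasing in $y$**, and $0\le\Lambda\le1$.

## 3. Three lemmas under a fixed law

Fix $P\in\mathcal S_0$. Everything here applies equally on subintervals, and to $P\in\mathcal S_t$ on $[t,T]$.

By the Kunita–Watanabe decomposition, every semimartingale $Y$ has an *integrand*: a predictable $Z$ with $[Y,X]=\int aZ\,ds$, unique for $|\cdot|_a$. A local martingale $N$ with integrand $Z$ equals $N_0+\int Z\cdot dX^P+M$, with $M$ orthogonal to $X^P$ and $[N]=\int|Z|_a^2ds+[M]$.

For $K$ of finite variation, we say that $Y$ *solves $(f,K)$* if $Y+\int f(Y,Z)ds+K$ is a local martingale, $Z$ being the integrand of $Y$. These are the dynamics in (1).

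Let $\mathcal Q$ be the set of measures $Q=D_T\cdot P$, where $D=\mathcal E(\int\theta\cdot dX^P)$ and $\theta$ is predictable with $|\theta|_a\le L$. We use three facts.

* **(G1)** For every real $k$, $E^P[(D_T/D_t)^k|\mathcal F_{t+}]\le C_k$. So Hölder's inequality gives $E^Q[|\zeta|\,|\mathcal F_{t+}]\le C_\beta E^P[|\zeta|^\beta|\mathcal F_{t+}]^{1/\beta}$ for $\beta>1$.
* **(G2)** Let $N$ be a $P$-local martingale with integrand $Z$, and let $h$ be progressive with $|h|\le L|Z|_a$. Then $N-\int h\,ds$ is a local martingale under some $Q\in\mathcal Q$. Take for $\theta$ a predictable version of $hZ/|Z|_a^2$, with $0/0=0$.
* **(G3)** If $\zeta$ is $\mathcal F_{t+}$-measurable, then $E^Q[\zeta|\mathcal F_t]=E^P[\zeta|\mathcal F_t]$. Indeed $D$ is continuous, so $D_t$ is $\mathcal F_t$-measurable.

**Lemma 1 (one measure suffices).** *Let $\beta>1$, $\mathbb T\subset(0,T]$, and $S_t\in L^\beta(\mathcal F_t,P)$ for $t\in\mathbb T$. Suppose that for each pair $s<t$ in $\mathbb T$, some $Q\in\mathcal Q$ satisfies $E^Q[S_t|\mathcal F_s]\le S_s$. Then a single $Q\in\mathcal Q$ does so for all pairs.*

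*Proof.* The densities of $\mathcal Q$ are exactly the terminal values of the square-integrable martingales
$$D=1+\int H\cdot dX^P\quad\text{with}\quad|H|_a\le LD\quad ds\otimes P\text{-a.e.}$$
(Given such a $D$, take $\theta=(H/D)\mathbf 1_{D>0}$.) This set is convex, and it is closed in $L^2$ by the Itô isometry. By (G1) it is bounded in $L^k$ for $k=2\vee\frac{\beta}{\beta-1}$. It is therefore weakly compact in $L^k$.

The condition for a pair $s<t$ says that $E^P[D_T\mathbf 1_B(S_t-S_s)]\le0$ for all $B\in\mathcal F_s$, and is weakly closed. So it suffices to treat finitely many times $t_0<\dots<t_n$. On each $(t_{i-1},t_i]$, use the $\theta$ given for the pair $(t_{i-1},t_i)$. This works because
$$E^Q[S_{t_i}|\mathcal F_{t_{i-1}}]=E^P[S_{t_i}D_{t_i}/D_{t_{i-1}}|\mathcal F_{t_{i-1}}]$$
depends only on $\theta$ in that interval. ∎

**Lemma 2 (estimate).** *Let $N=Y+\int h\,ds+A$ be a local martingale with integrand $Z$, where $A$ is predictable and nondecreasing, and $A_0=0$. Suppose that $|h|\le g+L|Z|_a$, with $g\ge0$ not necessarily adapted. Then for $\beta>1$,*
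$$\big\|[N]_T^{1/2}\big\|_\beta+\|A_T\|_\beta\le C(\beta,L,T)\,\Big\|Y^*+\int_0^Tg\,ds\Big\|_\beta .$$

*Proof.* Assume that the right side is finite. By stopping, we may suppose that $N$ is a martingale and $\int_0^T|Z|_a^2ds$ is bounded. Fix $s<t$ and put $G=2Y^*+\int_s^t|h|\,du\in L^\beta$.

By (T2) on $[s,t]$, $\|A_t-A_s\|_\beta\le\beta\|G\|_\beta$. Hence $\|N_t-N_s\|_\beta\le(1+\beta)\|G\|_\beta$. By the BDG and Doob inequalities, $n=\|([N]_t-[N]_s)^{1/2}\|_\beta$ is finite, and
$$n\le C_\beta\|G\|_\beta\le C_\beta\Big\|2Y^*+\int_0^Tg\,du\Big\|_\beta+C_\beta L\sqrt{t-s}\;n .$$
For $t-s$ small the last term is absorbed, which bounds $n$ and $\|G\|_\beta$. Now sum over a fixed partition of $[0,T]$. ∎

**Lemma 3 (linearisation).** *Let $f$ be nonincreasing in $y$ and $L$-Lipschitz in $z$ for $|\cdot|_a$. Let $Y$ and $y$ solve $(f,K)$ and $(f,k)$ on $[t,r]$, with integrands $Z$ and $z$, and put $\delta=Y-y$. Suppose that $\delta^*$ and the variation of $K-k$ lie in some $L^\beta$, $\beta>1$. Then, with the notation (2), there is $Q\in\mathcal Q$ under which $\delta+\int\lambda\delta\,ds+K-k$ is a local martingale, and*
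$$\delta_t=E^Q\Big[\Lambda_r\delta_r+\int_t^r\Lambda_s\,d(K-k)_s\,\Big|\,\mathcal F_{t+}\Big].\tag{6}$$

*Proof.* The first claim is (G2) with $h=f(Y,Z)-f(Y,z)$. The product $\lambda\delta$ is integrable in time, but $\lambda$ need not be. So let
$$\tau_n=r\wedge\inf\Big\{s\ge t:\int_t^s|\lambda|\,du\ge n\Big\}.$$
Then $\int_t^{\tau_n}|\lambda|\,du\le n$. Integration by parts gives (6) with $\tau_n$ in place of $r$, since the resulting local martingale is dominated by a $Q$-integrable variable.

On $\{\tau_n<r\}$ we have $\Lambda\le e^{-n}$ after $\tau_n$. If also $\delta_{\tau_n}\ne0$, right-continuity of $\delta$ makes $\lambda$ integrable just to the right of $\tau_n$, so $\Lambda_{\tau_n}=e^{-n}$. Replacing $\tau_n$ by $r$ therefore changes the variable in (6) by at most $e^{-n}(2\delta^*+\operatorname{Var}(K-k))$. Let $n\to\infty$. ∎

Formula (6) gives **comparison**: if $K-k$ is nondecreasing and $\delta_r\ge-\varepsilon$ for a constant $\varepsilon\ge0$, then $\delta\ge-\varepsilon$.

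The zero process solves $(f,-\int f^0ds)$. So if $y$ solves $(f,0)$, and $y^*$ and $\int|f^0|ds$ lie in $L^\beta$, then (6) and (G1) give
$$|y_t|\le C_\beta\,E^P\Big[|y_r|^\beta+\int_t^r|f^0|^\beta ds\,\Big|\,\mathcal F_{t+}\Big]^{1/\beta}.\tag{7}$$

## 4. The classical equation and the value function

For $\rho\ge0$ put $g^\rho=|f^0|+\Psi(1+(1+\rho)^q)$. By (H) and Young's inequality,
$$|f(y,z)|\le g^\rho+L|z|_a\ \text{ for }|y|\le1+\rho,\qquad (g^\rho-|f^0|)^p\le C(1+\Psi^\varrho+\rho^m).\tag{8}$$

The next lemma is known in various forms. We prove it to keep the paper self-contained, and because the construction gives measurability in $P$.

**Lemma 4.** *Let $P\in\mathcal S_t$ satisfy $E^P\int_t^r(|f^0|^m+\Psi^\varrho)ds<\infty$, and let $\zeta\in L^m(\mathcal F_{r+})$. There is a unique $y$ solving $(f,0)$ on $[t,r]$ with $y_r=\zeta$ and $y^*\in L^m$. The process $y+\int f(y,z)ds$ is a martingale with supremum in $L^p$.*

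*Proof.* Uniqueness follows from comparison.

Define $f^n$ by truncating $f$ at $\pm n$ and interpolating linearly in $y$ between the points of $n^{-1}\mathbb Z$. Then $f^n$ is bounded, Lipschitz and nonincreasing in $y$, and $L$-Lipschitz in $z$. It obeys the first bound in (8), and $|f^n(0,0)|\le|f^0|$. For each $(s,\omega)$, $f^n\to f$ uniformly on sets where $|y|+|z|_a$ is bounded.

Let $\zeta^n$ be $\zeta$ truncated at $\pm n$. The Picard map sends $(y,z)$ to the process $E^P[\zeta^n+\int_s^rf^n(y,z)du\,|\mathcal F_{s+}]$ and its integrand. For large $c$ it is a contraction for the norm $(E^P\int e^{cs}(y^2+|z|_a^2)ds)^{1/2}$ [EH]. Let $(y^n,z^n)$ be its fixed point.

Fix $1<\beta<p\wedge2$. By (7) and Doob's inequality, all the $|y^n|$ are bounded by one variable $\rho\in L^m$. By (8) and Lemma 2, $|z^n|_a$ is bounded in $L^{p\wedge2}(ds\otimes P)$. Hence
$$e^n=(f^n-f)(y^n,z^n)$$
tends to $0$ in measure and is bounded in $L^{p\wedge2}$. So $e^n\to0$ in $L^\beta(ds\otimes P)$.

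Since $y^n$ solves $(f,\int e^nds)$, formula (6) and (G1) give
$$|y^n_s-y^j_s|^\beta\le CE^P\Big[\int_t^r|e^n-e^j|^\beta du\,\Big|\,\mathcal F_{s+}\Big].$$
Thus $(y^n-y^j)^*\to0$ in probability, and in $L^\beta$ by domination. Now apply Lemma 2 to $y^n-y^j$, with $A=0$ and
$$g=|e^n|+|e^j|+|f(y^n,z^n)-f(y^j,z^n)|.$$
By continuity of $f$, this $g$ tends to $0$ in measure, hence in $L^\beta$ as before. So the martingale parts of the $y^n$ and their integrands converge. The drifts converge in measure, hence in $L^\beta$, and the limit solves $(f,0)$. The last assertion follows from Lemma 2. ∎

Define $V_T=\xi$ and, for $0<t<T$,
$$V_t(\omega)=\sup_{P\in\mathcal P(t,\omega)}E^P[y^P_t].$$
If $P,P'\in\mathcal P$ agree on $\mathcal F_t$, then (7) with $\beta=\kappa$ gives
$$|y^{P'}|\le CR^P\quad\text{on }[0,t),\quad P\text{-a.s.}\tag{9}$$

**Lemma 5.** *Let $0<t\le T$. Then $V_t$ is measurable for the universal completion of $\mathcal F_t$. For every $P\in\mathcal P$:*

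*(a) $y^P_{t-}\le V_t$, $P$-a.s.*

*(b) For each $\varepsilon>0$, some $P'\in\mathcal P$ agrees with $P$ on $\mathcal F_t$ and satisfies $V_t-\varepsilon\le y^{P'}_{t-}\le V_t$, $P$-a.s.*

*Proof.* Since $y^P$ is a martingale plus a continuous process, $y^P_{t-}=E^P[y^P_t|\mathcal F_t]$. For $t=T$ this equals $\xi$, which settles that case. Let $t<T$.

*Measurability.* By (T3), the laws in $\mathcal S_t$ for which the expectation in (C1) is finite form a Borel set. Call a family of variables or processes indexed by this set *Borel* if it has jointly Borel versions. Limits in measure of Borel families are Borel: pass to a rapidly convergent subsequence whose indices are Borel in $P$, as in [NN, Lemma 3.2].

A Picard step preserves Borel families. Indeed, the new $y$ is the right limit of conditional expectations at rational times, and $[y,X]$ is a limit in probability of Riemann sums. The new $z$ is $a^\oplus\,d[y,X]/ds$, where $a^\oplus$ is the pseudo-inverse. By the construction in Lemma 4, $(y^P,\sigma^\top z^P)$ is therefore Borel. So is
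$$P\mapsto E^P[y^P_t]=E^P\Big[\xi+\int_t^Tf(y^P,z^P)ds\Big].$$
Now (P1) and (T4) give the measurability of $V_t$.

*Conditioning.* Let $P\in\mathcal P$, and take versions of $b^P,y^P,z^P$ that are progressive for the unaugmented $(\mathcal F_{s+})$. A càdlàg $P$-martingale with integrable supremum remains a martingale on $[t,T]$ under almost every $P_\omega$, because this property amounts to countably many identities. Apply this to $X^P$ stopped at each integer level of $|X^P|$, and to $y^P+\int f(y^P,z^P)ds$. The bracket $[y^P,X]$ is also unchanged, being an a.s. limit of Riemann sums along a subsequence.

So for a.e. $\omega$ we have $b^{P_\omega}=b^P$ and, by uniqueness, $y^{P_\omega}=y^P$ on $[t,T]$, under $P_\omega$. Hence
$$E^{P_\omega}[y_t^{P_\omega}]=y^P_{t-}(\omega)\quad\text{for }P\text{-a.e. }\omega.\tag{10}$$
With (P2), this gives (a).

*Selection.* Take the selector of (T4) and evaluate it at $\omega_{\cdot\wedge t}$. It is defined $P$-a.s. by (P2). Modify it on a null set to obtain an $\mathcal F_t$-measurable kernel $\nu$. The law $P'=\int\nu_\omega P(d\omega)$ lies in $\mathcal P$, agrees with $P$ on $\mathcal F_t$, and has conditional laws $\nu_\omega$.

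By (10) for $P'$, we have $y^{P'}_{t-}\ge V_t-\varepsilon$ where $V_t<\infty$, and $y^{P'}_{t-}\ge1/\varepsilon$ elsewhere. As $\varepsilon$ is arbitrary, (9) shows that $V_t<\infty$ a.s. The upper bound in (b) is (a) for $P'$. ∎

## 5. Proof of the theorem

Let $\mathbb T\ni T$ be countable and dense in $(0,T]$. On the set where $(V_r)_{r\in\mathbb T}$ has finite one-sided limits everywhere, put
$$Y_t=\lim_{r\in\mathbb T,\ r>t,\ r\to t}V_r\quad(t<T),\qquad Y_T=\xi .$$
Put $Y=0$ elsewhere. Fix $P\in\mathcal P$.

### Step 1. The supermartingale inequality

Let $r\in\mathbb T$. By Lemma 5(b) and (9), $|V_r|\le CR^P$. So $v^r=y^P(r,V_r)$ is well defined.

Take $P'$ from Lemma 5(b) at time $r$. Since $P'=P$ on $\mathcal F_r$, the process $y^{P'}$ on $[0,r)$, closed by its left limit at $r$, solves $(f,0)$ under $P$. By comparison,
$$y^{P'}\le v^r\le y^{P'}+\varepsilon\quad\text{on }[0,r).\tag{11}$$
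Use (9) and Lemma 5(a) for $P'$, and let $\varepsilon\to0$. This gives
$$|v^r|\le CR^P,\qquad v^r_{s-}\le V_s\quad(s\in\mathbb T,\ s<r).\tag{12}$$

### Step 2. $Y$ is a càdlàg semimartingale

Let $\rho_s=CE^P[R^P|\mathcal F_{s+}]$ and $g=g^\rho$. As $v^r$ is adapted, (12) gives $|v^r|\le\rho$, so $|f(v^r,0)|\le g$. Taking $t=T$ in the definition of $R^P$ gives $\int_0^T|f^0|ds\le CR^P$. Hence, by (8),
$$E^P\Big(R^P+\int_0^Tg\,ds\Big)^p\le CE^P\Big[1+(R^P)^m+\int_0^T\Psi^\varrho ds\Big].\tag{13}$$
By (G2) and domination,
$$v^r+\int f(v^r,0)\,ds\ \text{ is a martingale under some }Q_r\in\mathcal Q.\tag{14}$$
Therefore, for $s<r$ in $\mathbb T$,
$$V_s\ge v^r_{s-}\ge E^{Q_r}\Big[V_r-\int_s^rg\,du\,\Big|\,\mathcal F_s\Big].$$

**By Lemma 1, $V-\int g\,ds$ is an ordinary supermartingale on $\mathbb T$ under a single $Q\in\mathcal Q$.** By (T1), the limits defining $Y$ exist a.s., and $Y-\int g\,ds$ is a càdlàg $Q$-supermartingale. From (12), (T1) and (G3) we also get
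$$Y^*\le CR^P,\qquad v^r\le Y\text{ on }[0,r),\qquad E^P[Y_r|\mathcal F_r]\le V_r\qquad(r\in\mathbb T).\tag{15}$$

Let $A$ be the Doob–Meyer compensator of $Y-\int g\,ds$ under $Q$. Let $\theta$ define $Q$, and let $Z$ be the integrand of $Y$. By Girsanov's theorem,
$$N=Y+\int(\theta^\top aZ-g)\,ds+A$$
is a $P$-local martingale. Thus $Y$ solves $(f,K)$ for the predictable process
$$K=A+\int\big(\theta^\top aZ-g-f(Y,Z)\big)ds .$$
Since $|Y|\le\rho$, we have $|f(Y,Z)|\le g+L|Z|_a$. Lemma 2 now gives
$$\big\|[N]_T^{1/2}\big\|_p+\|\operatorname{Var}K\|_p\le C\Big\|R^P+\int_0^Tg\,ds\Big\|_p.\tag{16}$$

### Step 3. $K$ is nondecreasing

Let $s<r$ in $\mathbb T$, and put $\delta=Y-v^r$. By (15), $\delta\ge0$ on $[0,r)$, so $\lambda\delta\le0$ there. By the first claim of Lemma 3, $\delta+K$ is a local submartingale on $[s,r]$ under some $Q'\in\mathcal Q$. It is dominated, hence a submartingale. Using (15) and (G3),
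$$0\le\delta_s\le E^{Q'}[Y_r-V_r+K_r-K_s\,|\,\mathcal F_{s+}]\le E^{Q'}[K_r-K_s\,|\,\mathcal F_{s+}].$$

Since $K$ is predictable, $K_s$ is $\mathcal F_s$-measurable. **By Lemma 1 applied to $-K$, the process $K$ is a submartingale under a single measure of $\mathcal Q$.** This holds along $\mathbb T$, and then on $[0,T]$ by right-continuity. The martingale part of $K$ is predictable and of finite variation, hence zero. So $K$ is nondecreasing.

### Step 4. The equation and the estimate

The exceptional set in the definition of $Y$ is polar, so $Y$ is $(\mathcal G_t)$-adapted. By (T5), $[Y,X]$ has one continuous $(\mathcal G_t)$-adapted version that is valid under all $P\in\mathcal P$. Put
$$Z_s=a_s^\oplus\lim_n n\big([Y,X]_s-[Y,X]_{(s-1/n)^+}\big),$$
and $Z_s=0$ where this is undefined. Then $Z$ is predictable, and it is the integrand of $Y$ under every $P$.

Set $K^P=K$ and $M^P=N-N_0-\int Z\cdot dX^P$. Then (1) holds, and (4) follows from (13), (15) and (16).

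### Step 5. The representation

Let $t<T$, and let $r$ decrease to $t$ in $\mathbb T\cap(t,T]$. By (14), (G1) and dominated convergence,
$$E^P|v^r_t-Y_t|\le C\Big\||V_r-Y_t|+\int_t^rg\,ds\Big\|_p\longrightarrow0 .$$
The laws $P'$ in (11) belong to $\mathcal P_t(P)$. So
$$\text{there are }P_n\in\mathcal P_t(P)\text{ with }y^{P_n}_t\to Y_t\text{ in }L^1(P).\tag{17}$$
For $t=T$ this is trivial. Comparison gives $y^{P'}_t\le y^{P'}_t(r,Y_r)\le Y_t$ for all $r\in[t,T]$ and $P'\in\mathcal P_t(P)$. Together with (17), this proves (5).

### Step 6. Minimality

Let $(\tilde Y,\tilde Z,\tilde M,\tilde K)$ satisfy (1), with $\mathcal N_\beta<\infty$ for some $\beta>1$. Fix $t$. For $P'\in\mathcal P_t(P)$, let $I=I^{P'}\in[0,\tilde K_T^{P'}]$ be the corresponding integral in (3). By (6),
$$\tilde Y_t-y^{P'}_t=E^{P'}[\Gamma I\,|\,\mathcal F_{t+}]\ge0,$$
where $\Gamma=D_T/D_t$ satisfies (G1) under $P'$. By the Cauchy–Schwarz inequality under $P'$,
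$$E[I]^2\le E[\Gamma I]\,E[\Gamma^{-1}I],\qquad E[\Gamma I]^2\le E[I]\,E[\Gamma^2I].$$
By Hölder's inequality, the last factor in each bound is bounded uniformly in $P'$. So for any sequence $P_n\in\mathcal P_t(P)$,
$$E^{P_n}[I^{P_n}]\to0\iff y_t^{P_n}\to\tilde Y_t\text{ in }L^1(P).\tag{18}$$

For $\tilde Y=Y$, (17) and (18) show that the nonnegative essential infimum in (3) has expectation zero. This completes the proof of existence.

### Step 7. Uniqueness

Suppose that $\tilde Y$ also satisfies (3). By Step 6 and (17), $\tilde Y_t\ge Y_t$.

The spaces $L^2(\mathcal F_{t+})\ominus L^2(\mathcal F_t)$ are mutually orthogonal in the separable space $L^2(P)$. So for all but countably many $t$, we have $\mathcal F_{t+}=\mathcal F_t$ up to $P$-null sets. Fix such a $t$.

Let $P',P''\in\mathcal P_t(P)$ and $B\in\mathcal F_t$. By (P2) and (P3), the law $P'(\cdot\cap B)+P''(\cdot\cap B^c)$ lies in $\mathcal P_t(P)$. Local martingales on $[t,T]$ under $P'$ and $P''$ glue along $B$ to a local martingale under this law. Hence its drift, its BSDE solution and its increments of $\tilde K$ after $t$ are those of $P'$ on $B$ and those of $P''$ on $B^c$.

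By the choice of $t$, the family in (3) is therefore directed downwards. So there are $P_n\in\mathcal P_t(P)$ with $E^{P_n}[I^{P_n}|\mathcal F_{t+}]\downarrow0$. By (18), $\tilde Y_t=\lim_n y_t^{P_n}\le Y_t$.

By right-continuity, $\tilde Y=Y$. Finally, $Y$ determines its integrand $Z$, and its canonical decomposition under $P$ determines $M^P$ and $K^P$. ∎

## 6. Application: liquidation under uncertainty

We now derive the application in [PZ, §3]. The verification computation is that of [KP, PZ].

Let $\vartheta=q/(q-1)$, and let $\xi:\Omega\to[0,\infty]$ be Borel. Let $\eta_s>0$ and $\gamma_s\ge0$ be Borel functions of $(s,X_{\cdot\wedge s},a_s)$. Put
$$\Psi=(\vartheta-1)\eta^{1-q},\qquad f(y)=\gamma-\Psi y|y|^{q-1},\qquad w_s=\eta_s+(T-s)^\vartheta\gamma_s .$$
Assume that $\Psi$ satisfies its part of (C1), and that $\sup_{P\in\mathcal P}E^P\int_0^Tw\,ds<\infty$. These conditions follow from those of [PZ, §3.3].

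Let $f^n$, $Y^n$ and $y^{n,P}$ correspond to the data $\xi\wedge n$ and $\gamma\wedge n$. By (5) and (6), $Y^n$ and $y^{n,P}$ lie in $[0,n(1+T)]$ and increase with $n$. Call their limits $Y$ and $y^P$. Exchanging suprema gives
$$Y_t=\operatorname*{ess\,sup}_{P'\in\mathcal P_t(P)}y^{P'}_t.\tag{19}$$

For $t<T$, a strategy is a $(\mathcal G_s)$-adapted process $x_s=x_t+\int_t^s\alpha\,du$, with $x_t\in\mathbb R$ given. With $0\cdot\infty=0$, its cost is
$$J(x,P)=E^P\Big[\int_t^T(\eta|\alpha|^\vartheta+\gamma|x|^\vartheta)ds+\xi|x_T|^\vartheta\,\Big|\,\mathcal F_{t+}\Big].$$

**Corollary.** *The following hold under every $P\in\mathcal P$.*

*(a) The least value of $\operatorname{ess\,sup}_{P'\in\mathcal P_t(P)}J(x,P')$ is $Y_t|x_t|^\vartheta<\infty$. It is attained by $\hat x_s=x_t\exp(-\int_t^s(Y/\eta)^{q-1}du)$, and $\hat x_T=0$ on $\{\xi=\infty\}$.*

*(b) On $[0,T)$, $Y$ is càdlàg and solves $(f,K^P)$ with $K^P$ predictable and nondecreasing, and $\liminf_{s\uparrow T}Y_s\ge\xi$. It is the smallest nonnegative $(\mathcal G_s)$-adapted process with these properties under all $P$. Condition (3) holds with any $r<T$ in place of $T$.*

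*Proof.* (a) Let $\tilde Y\ge0$ solve $(f^n,K)$. The drift of $\tilde Y|x|^\vartheta$ is
$$\big(H-\eta|\alpha|^\vartheta-(\gamma\wedge n)|x|^\vartheta\big)ds-|x|^\vartheta dK,$$
where
$$H=\eta|\alpha|^\vartheta+\vartheta\tilde Y\operatorname{sgn}(x)|x|^{\vartheta-1}\alpha+\Psi\tilde Y^q|x|^\vartheta .$$
By Young's inequality $H\ge0$, with equality when $\alpha=-(\tilde Y/\eta)^{q-1}x$.

First take $\tilde Y=y^{n,P}$. Clipping $x$ to $[-|x_t|,|x_t|]$ does not raise its cost, and makes $\tilde Y|x|^\vartheta$ bounded. Hence $J(x,P)\ge y^{n,P}_t|x_t|^\vartheta$. With (19), this gives the lower bound.

Testing the linear strategy that ends at $0$ gives $y^P_t\le(T-t)^{-\vartheta}E^P[\int_t^Tw\,ds|\mathcal F_{t+}]$. Let $U^k$ solve the 2BSDE with terminal value $0$ and generator $w\wedge k$. These are nonnegative supermartingales that increase with $k$, and $E^P[U_0^k]$ is bounded by (17). By Meyer's theorem [DM, VI.18], an increasing limit of nonnegative càdlàg supermartingales with bounded initial means is a càdlàg supermartingale. So $U=\sup_kU^k$ is one, and $Y_s\le(T-s)^{-\vartheta}U_s$. In particular $Y$ is locally bounded on $[0,T)$, and $\hat x$ is a strategy.

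Now take $\tilde Y=Y^n$ and the strategy $x^n$ for which $H=0$. By localisation and Fatou's lemma, its truncated cost is at most $Y^n_t|x_t|^\vartheta$ under every law. We have $|x^n|\downarrow|\hat x|$ on $[t,T]$, and the trading rates converge on $[t,T)$. Fatou's lemma gives $J(\hat x,P')\le Y_t|x_t|^\vartheta$. A finite cost forces $\hat x_T=0$ on $\{\xi=\infty\}$.

(b) Fix $r<T$, and stop at $r$ or when $U+\int(\gamma+\Psi Y^q)ds$ reaches $k$. The stopped processes $k+Y^n+\int(\gamma\wedge n-\Psi Y^q)ds$ are nonnegative supermartingales that increase with $n$. By Meyer's theorem, $Y+\int f(Y)ds$ is a càdlàg local supermartingale. Its Doob–Meyer decomposition gives $K^P$, and Step 4 gives $Z$.

By dominated convergence with the same stopping, $y^P$ solves $(f,0)$. Here $|\lambda|\le q\Psi Y^{q-1}$ is integrable on $[t,r]$, so $\Lambda(Y-y^{P'})+\int_t^\cdot\Lambda\,dK^{P'}$ is a nonnegative $P'$-local martingale. Thus
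$$E^{P'}\Big[\int_t^r\Lambda\,dK^{P'}\Big|\mathcal F_{t+}\Big]\le Y_t-y_t^{P'},$$
and (19) gives (3) on $[0,r]$. Also $\liminf_{s\uparrow T}Y_s\ge y^{n,P}_{T-}=\xi\wedge n$ for every $n$.

Let $\tilde Y$ be another process with the stated properties. By Tanaka's formula and monotonicity, $(y^{n,P}-\tilde Y)^+$ is a bounded submartingale on $[0,T)$. It tends to $0$ at $T$, so it vanishes. By (19), $\tilde Y\ge Y$. ∎

## Appendix. Two moment bounds printed in [PZ]

Throughout, $d=1$.

**The estimate in [PZ, Proposition 2].** Its right side is $C(\sup_PE^P|\xi|^m+\phi_f)$, where $\phi_f$ is the $f^0$-part of (C2) and $C$ does not depend on $\Psi$. Each of the three changes in (4) is needed.

* *The constant term.* Take $f=0$ and $\xi=\varepsilon X_T$ under Wiener measure. The $Z$-term has order $\varepsilon^p$, which is much larger than $\varepsilon^m$ as $\varepsilon\to0$.
* *The term in $\Psi$.* Take the martingale laws with $a\in[1,2]$, $\xi=1$ and $f=-cy\mathbf 1_{a=1}$. Then $Y=1$, and $K_T=cT$ under Wiener measure, for any $c>0$.
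* *The maximal norm of $\xi$ from (C2).* Take all local martingale laws in $\mathcal S_0$, $f=0$ and $\xi=(1+X_{T\wedge\tau})^{1/m}$, where $\tau$ is the exit time from $(-1,n)$. Then $Y^m=1+X_{\cdot\wedge\tau}$. So $E^P\xi^m=1$ for every $P$, while $\sup_PE^P(Y^*)^m\ge\log n$.

**The bounds in [PZ, Proposition 4].** That proposition also asserts $L^\ell$ bounds on $[0,T-\varepsilon]$ for the singular solution when $w$ has $\ell$-th moments. Our Corollary does not claim these, and the bound for $K$ can fail.

Take $q=2$, $T=2$, $\xi=\infty$, $\gamma=0$ and the martingale laws with $a\in[1,2]$. Let $G=\exp(X_1^2/(6\ell))$. Put $\eta_s=G$ if $s>1$ and $a_s>1$, and $\eta_s=1$ otherwise. Then $Y_s=G/(2-s)$ on $[1,2)$. Under the law with $a=2$ before time $1$ and $a=1$ afterwards, $dK=(G^2-G)(2-s)^{-2}ds$ on $(1,2)$. But $G^2\notin L^\ell$ under this law.

## References

[Be] V. E. Beneš, Existence of optimal stochastic control laws, *SIAM J. Control* 9 (1971).

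[BPTZ] B. Bouchard, D. Possamaï, X. Tan, C. Zhou, A unified approach to a priori estimates for supersolutions of BSDEs in general filtrations, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).

[BS] D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.

[DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.

[EH] N. El Karoui, S.-J. Huang, A general result of existence and uniqueness of backward stochastic differential equations, *Pitman Res. Notes Math.* 364 (1997).

[EPQ] N. El Karoui, S. Peng, M.-C. Quenez, Backward stochastic differential equations in finance, *Math. Finance* 7 (1997).

[Ka] R. Karandikar, On pathwise stochastic integration, *Stochastic Process. Appl.* 57 (1995).

[KP] T. Kruse, A. Popier, Minimal supersolutions for BSDEs with singular terminal condition and application to optimal position targeting, *Stochastic Process. Appl.* 126 (2016).

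[NN] A. Neufeld, M. Nutz, Measurability of semimartingale characteristics with respect to the probability law, *Stochastic Process. Appl.* 124 (2014); arXiv:1312.1624.

[NvH] M. Nutz, R. van Handel, Constructing sublinear expectations on path space, *Stochastic Process. Appl.* 123 (2013).

[OKP] H. O, M.-C. Kim, C.-G. Pak, Representation of solutions to 2BSDEs in an extended monotonicity setting, *Bull. Sci. Math.* 164 (2020).

[Po] D. Possamaï, Second order backward stochastic differential equations under a monotonicity condition, *Stochastic Process. Appl.* 123 (2013); arXiv:1201.1049.

[PRS1] D. Possamaï, M. Rodrigues, A. Saplaouras, Aggregation of value processes for semi-martingale BSDEs with jumps, arXiv:2609.25126.

[PRS2] D. Possamaï, M. Rodrigues, A. Saplaouras, Mind the jumps: well-posedness of semi-martingale 2BSDEs, arXiv:2507.01767, version of September 2026.

[PTZ] D. Possamaï, X. Tan, C. Zhou, Stochastic control for a class of nonlinear kernels and applications, *Ann. Probab.* 46 (2018); arXiv:1510.08439.

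[PZ] A. Popier, C. Zhou, Second order BSDE under monotonicity condition and liquidation problem under uncertainty, *Ann. Appl. Probab.* 29 (2019). Statements and numbering refer to the December 2017 preprint, arXiv:1712.10253.

[Ri] F. Riedel, Optimal stopping with multiple priors, *Econometrica* 77 (2009).

[STZ] H. M. Soner, N. Touzi, J. Zhang, Wellposedness of second order backward SDEs, *Probab. Theory Related Fields* 153 (2012); arXiv:1003.6053.
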